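\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Kk}{\mathbf{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cin}{C_{\rm in}}
\newcommand{\Cout}{C_{\rm out}}

\title{Full-colour QCD corrections beyond NNLO for triple differential dijet production near threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The triple differential dijet cross section is known in full colour to NNLO in QCD, where its subleading colour terms were found numerically to be sizeable. In this work, we extend it beyond NNLO near its kinematical endpoint, keeping the exact dependence on $N_c$, $n_f$ and the jet cone size. We derive an all-order kinematical boundary, which lies outside the Born-level one, and an NNLL resummation in two Laplace variables that holds on both sides of the Born-level boundary. It yields all threshold logarithms at NNLO and the four highest of the six at N$^3$LO, with the fifth expressed through the NNLO constant. The subleading colour effects are then determined analytically. In four-quark channels, the ratio of full to leading colour at relative order $\alpha_s^k$ tends to $(1-1/N_c^2)^k$. In gluon scattering, the dominant subleading colour term starts at NNLO, is positive at every order and peaks at small rapidity separation. Coulomb phases add a further subleading colour logarithm at N$^3$LO.
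\end{abstract}

\section{Introduction}

Dijet cross sections measured as functions of the average transverse momentum, the rapidity separation and the boost of the two leading jets~\cite{CMS} resolve the momentum fractions of both incoming partons. Their next-to-next-to-leading order (NNLO) QCD corrections were first obtained at leading colour~\cite{LC3D}. Chen, Gehrmann, Glover, Huss and Mo~\cite{Chen} completed them to full colour. They found that the subleading colour terms are more important here than in single jet inclusive production, and that these terms vary in size and sign between kinematical regions and partonic channels. Their study is numerical, and it leaves open both the origin of this pattern and its continuation to higher orders.

Information on jet production beyond NNLO comes from resummation. For single inclusive jets, logarithms of the cone size have been resummed to next-to-next-to-leading logarithmic (NNLL) accuracy~\cite{smallR}, and threshold logarithms to NLL~\cite{incl}. For dijets, threshold resummation was developed at NLL for invariant mass distributions by Kidonakis, Oderda and Sterman~\cite{KOS1,KOS2}, and was revisited for narrow jets in~\cite{mass24}. Higher accuracy has been reached for hadron pairs~\cite{Hinderer} and, in the work closest to ours in method, by Kelley and Schwartz for a threshold event shape with hemisphere jets~\cite{KS}. Soft functions for other multi-jet measurements are now being computed at two and three loops~\cite{softnew}. All the threshold resummations just listed are formulated in a single threshold variable. To our knowledge, no resummation and no N$^3$LO terms are available for the triple differential cross section.

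This observable presents a specific difficulty. Real radiation can \emph{lower} one of the incoming momentum fractions, so that the edge of the Born-level phase space is not a threshold. The enlargement of phase space was noticed at NLO for related observables in~\cite{GGK,ES}, and it prevents a direct use of the double moments familiar from the Drell--Yan rapidity distribution~\cite{CT}.

In this paper we locate the true threshold, resum its logarithms to NNLL in full colour for anti-$k_T$ jets of finite size, and extract the subleading colour terms at NNLO, N$^3$LO and beyond. The kinematical bounds and the colour algebra are exact. The resummation relies, like~\cite{KOS1,KS}, on the standard leading-power factorization of soft and collinear radiation. Our results are analytic and concern the threshold limit. They are not a complete N$^3$LO calculation, and no numerical predictions for LHC data are made.

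Section~\ref{sec:kin} defines the observable and derives its kinematical boundary and its factorization. Section~\ref{sec:res} contains the soft function, the resummed cross section and its expansion to N$^3$LO. The subleading colour contributions are determined in Section~\ref{sec:slc}, and we conclude in Section~\ref{sec:conc}.

\section{Dijet cross sections near threshold}
\label{sec:kin}

Jets are reconstructed with the anti-$k_T$ algorithm~\cite{antikt}, with four-momentum recombination and cone size $R<\pi/2$. The incoming partons are labelled $1,2$ and the two leading jets $3,4$, with $y_3\geq y_4$. We write
\begin{equation}
p=\tfrac12(p_{T3}+p_{T4}),\qquad y=\tfrac12(y_3-y_4),\qquad Y=\tfrac12(y_3+y_4),
\end{equation}
so that the measured variables are $p_{T,\rm avg}=p$, $y^*=y$ and $y_b=|Y|$. At Born level the partonic energy and momentum fractions are
\begin{equation}
M=2p\cosh y,\qquad \xi_{1,2}=Me^{\pm Y}/\sqrt S .
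\end{equation}
Setting $x_i=\xi_i(1+\Delta_i)$, the cross section takes the form
\begin{equation}
\frac{\dd\sigma}{\dd p\,\dd y\,\dd Y}=\sum_{\rm partons}\int\dd\Delta_1\dd\Delta_2\;x_1f_1(x_1)\,x_2f_2(x_2)\,\C(\Delta_1,\Delta_2).
\label{eq:had}
\end{equation}
Each Born channel, with an ordered pair of outgoing flavours, contributes $\sigma_0\,\delta(\Delta_1)\delta(\Delta_2)$ to $\C$, where $\sigma_0=p\langle\M_0|\M_0\rangle/(4\pi M^4)$. Brackets include the spin and colour sums and averages.

We expand in $a=\alpha_s(M)/(4\pi)$ and set $\mu_R=\mu_F=M$. Up to power corrections at threshold, this is the choice $\mu=m_{jj}$ of~\cite{Chen}. Extending the convention of that paper, the leading colour (LC) part of the correction of relative order $a^k$ consists of the terms of total degree $k$ in $N_c$ and $n_f$, multiplied by the LC Born cross section. The difference between the full colour (FC) result and the LC part is the subleading colour (SLC) part.

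\subsection{Kinematical boundary}

Consider any final state, in the frame boosted by $Y$, and let $k^\pm=k^0\pm k^z$. The jets have rapidities $\pm y$, transverse momenta $p(1\pm\delta)$ and transverse masses $p(1\pm\delta)+\varrho_{3,4}$ with $\varrho_j\ge0$. Let $K$ be the total momentum of all other particles. Momentum conservation gives
\begin{align}
M\Delta_1&=+2p\delta\sinh y+K^++\varrho_3e^{y}+\varrho_4e^{-y},\nonumber\\
M\Delta_2&=-2p\delta\sinh y+K^-+\varrho_3e^{-y}+\varrho_4e^{y}.
\label{eq:cons}
\end{align}
Transverse momentum balance requires $K_T\geq2p|\delta|$, and $K^2\ge0$ requires $K^+K^-\geq K_T^2$. With $\vartheta=\tanh(y/2)$ one has $(1-\vartheta^2)\sinh y=2\vartheta$, and hence
\begin{equation}
M(\Delta_1+\vartheta^2\Delta_2)\geq4\vartheta p\delta+K^++\vartheta^2K^-\geq2\vartheta\,(2p\delta+K_T)\geq0 .
\end{equation}
The same argument applies with $1\leftrightarrow2$. To all orders, $\C$ is therefore supported in the wedge
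\begin{equation}
\Delta_1+\vartheta^2\Delta_2\geq0,\qquad \Delta_2+\vartheta^2\Delta_1\geq0 .
\label{eq:wedge}
\end{equation}

For $y>0$ this wedge is wider than the positive quadrant, and its edges are reached already at NLO. Take $-1/3<\delta<0$ and one extra parton with $k_T=2p|\delta|$, rapidity $\ln\vartheta$ and the azimuth of jet 3. This parton is softer than both jets. It is clustered with neither, since its distance from jet 3 is $y-\ln\vartheta\geq2\ln(1+\sqrt2)>\pi/2$. Equation~\eqref{eq:cons} then gives
\begin{equation}
\Delta_1=-\vartheta|\delta|,\qquad\Delta_2=|\delta|/\vartheta .
\label{eq:edge}
\end{equation}

The condition $x_i\le1$ reads $\Delta_i\le\bar\Delta_i\equiv1/\xi_i-1$. The hadronic cross section thus vanishes to all orders unless $(\bar\Delta_1,\bar\Delta_2)$ satisfies~\eqref{eq:wedge}. Near the tip of the wedge, every interior point with $\bar\Delta_1<0$ is populated by three-parton events close to~\eqref{eq:edge}, since one can choose $-\bar\Delta_1/\vartheta<|\delta|<\vartheta\bar\Delta_2$. The Born cross section is zero at these points, so that the NLO $K$-factor is unbounded as $\xi_1\to1$.

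The true threshold is the tip of the wedge. Adding the two equations~\eqref{eq:cons} yields
\begin{equation}
\Delta_1+\Delta_2=2K^0/M+(\varrho_3+\varrho_4)/p .
\end{equation}
For $\bar\Delta_1,\bar\Delta_2\to0$, all radiation outside the jets must be soft and both jet masses must be small. We study this limit at fixed $y$ and $R$, along any direction in the interior of the wedge.

\subsection{Factorization}

Near threshold $1-x_i\simeq\bar\Delta_i-\Delta_i$, and~\eqref{eq:had} is a convolution in two variables. It is diagonalized by the Laplace transform:
\begin{align}
\tilde\C(N_1,N_2)&=\int\dd\Delta_1\dd\Delta_2\,e^{-N_1\Delta_1-N_2\Delta_2}\,\C(\Delta_1,\Delta_2),\nonumber\\
\frac{\dd\sigma}{\dd p\,\dd y\,\dd Y}&\simeq\sum\int\frac{\dd N_1\dd N_2}{(2\pi i)^2}\,e^{N_1\bar\Delta_1+N_2\bar\Delta_2}\,\tilde f_1(N_1)\tilde f_2(N_2)\,\tilde\C(N_1,N_2),
\label{eq:inv}
\end{align}
where $\tilde f_i$ is the transform of $f_i$ in $1-x$. We parametrize $N_{1,2}=Ne^{\pm\lambda}$ and define
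\begin{gather}
L=\ln(Ne^{\gamma_E}),\qquad\kappa=\sinh\lambda\sinh y,\qquad\nu_{3,4}=\cosh(y\pm\lambda),\nonumber\\
\ell=\ln(2\cosh y),\qquad g_j=\ell+\ln\nu_j .
\end{gather}

Let jet 3 point along $+x$ in the transverse plane. At leading power $2p\delta=-K_x$ and $\varrho_j=m_j^2/(2p)$, so that~\eqref{eq:cons} becomes
\begin{equation}
N_1\Delta_1+N_2\Delta_2=\frac{2N}{M}\Big[v\cdot K+\sum_{j=3,4}\nu_j\frac{m_j^2}{2p}\Big],\qquad v=(\cosh\lambda,\,\kappa,\,0,\,-\sinh\lambda).
\label{eq:weight}
\end{equation}
Since $v^2=1-\kappa^2$, soft radiation is damped in all directions precisely if $|\kappa|<1$, that is, if
\begin{equation}
\vartheta^2<N_1/N_2<\vartheta^{-2}.
\label{eq:dual}
\end{equation}
This is the dual of the wedge~\eqref{eq:wedge}. The real parts of the contours in~\eqref{eq:inv} must lie in this domain.

Introduce the light-like directions $n_{1,2}=(1,0,0,\pm1)$ and $n_{3,4}=(\cosh y,\pm1,0,\pm\sinh y)$. Energetic particles in a jet have relative angles of order $N^{-1/2}$. For $NR^2\gg1$ the anti-$k_T$ algorithm merges them first, and then collects the soft particles in a rigid cone of radius $R$. A soft momentum $k$ inside cone $j$ adds $2p\,n_j\cdot k$ to $m_j^2$. The exponent~\eqref{eq:weight} is therefore a sum of collinear jet masses and of one term $2Nk_T\,\omega/M$ for each soft particle, with
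\begin{equation}
\omega=\omega_0\equiv v\cdot k/k_T\quad\text{outside the cones},\qquad
\omega=\omega_j\equiv\nu_j\,n_j\cdot k/k_T\quad\text{in cone }j.
\label{eq:omega}
\end{equation}
All soft radiation is measured at the same scale $M/N$, so that no non-global logarithms of $N$ arise.

Because the measurement is additive, the decoupling of soft from collinear radiation~\cite{KOS1,KS} turns the transform into a product. For each Born channel,
\begin{equation}
\tilde\C=\frac{p}{4\pi M^4}\,\langle\M|\Sf|\M\rangle\;\tilde\jmath_3(Q_3)\,\tilde\jmath_4(Q_4),\qquad Q_j^2=M^2e^{-L-g_j},
\label{eq:fact}
\end{equation}
up to terms suppressed by powers of $1/N$ and $1/(NR^2)$. Here $|\M\rangle=|\M_0\rangle+a|\M_1\rangle+\dots$ is the $\overline{\rm MS}$-subtracted $2\to2$ amplitude, which is known through two loops~\cite{hard}. The $\tilde\jmath_j(Q)$ are the inclusive jet functions, transformed with weight $\exp(-m^2e^{-\gamma_E}/Q^2)$. The colour operator $\Sf$ describes the emission from four Wilson lines with the weights~\eqref{eq:omega}. It is the only new ingredient.

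\section{Threshold resummation in full colour}
\label{sec:res}

\subsection{Calculational setup}

We use colour charges $\T_i$ with $\sum_i\T_i=0$ and $\T_i^2=C_i$, and the channel Casimirs $\T_{s,t,u}^2=(\T_1+\T_{2,3,4})^2$. We abbreviate $\Cin=C_1+C_2$, $\Cout=C_3+C_4$ and $C_-=\Cin-\Cout$. The known factors obey~\cite{BN,BS,BNX}
\begin{align}
\frac{\dd|\M\rangle}{\dd\ln\mu}&=\Big[\gamma\sum_{i<k}\T_i\cdot\T_k\ln\frac{\mu^2}{-s_{ik}-i0}+\sum_i(C_i\gamma_s-\gamma_i^\phi)\Big]|\M\rangle,\nonumber\\
\frac{\dd\ln\tilde f_i}{\dd\ln\mu}&=-2C_i\gamma\ln(N_ie^{\gamma_E})+2\gamma_i^\phi,\qquad
\frac{\dd\ln\tilde\jmath_j}{\dd\ln\mu}=-2C_j\gamma\ln\frac{Q_j^2}{\mu^2}-2\gamma_j^J,
\label{eq:rge}
\end{align}
with $\gamma_j^J=2C_j\gamma_s-\gamma_j^\phi$. The first equation receives a non-dipole correction at three loops~\cite{ADG}, which affects only the single logarithm at N$^3$LO.

The anomalous dimensions are $\gamma=4a+\gamma_1a^2+\gamma_2a^3$, $\gamma_s=\gamma_{s1}a^2$ and $\gamma_i^\phi=B_ia+B_i'a^2$, with $B_q=3C_F$, $B_g=\beta_0$ and, for $T_F=1/2$,
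\begin{align}
\gamma_1&=\big(\tfrac{268}{9}-\tfrac{4\pi^2}{3}\big)C_A-\tfrac{40}{9}n_f,\nonumber\\
\gamma_2&=\big(\tfrac{490}{3}-\tfrac{536\pi^2}{27}+\tfrac{44\pi^4}{45}+\tfrac{88\zeta_3}{3}\big)C_A^2
-\big(\tfrac{836}{27}-\tfrac{80\pi^2}{27}+\tfrac{112\zeta_3}{3}\big)C_An_f\nonumber\\
&\quad-\big(\tfrac{110}{3}-32\zeta_3\big)C_Fn_f-\tfrac{16}{27}n_f^2,\nonumber\\
\gamma_{s1}&=\big(-\tfrac{404}{27}+\tfrac{11\pi^2}{18}+14\zeta_3\big)C_A+\big(\tfrac{56}{27}-\tfrac{\pi^2}{9}\big)n_f,\\
B_q'&=\big(\tfrac32-2\pi^2+24\zeta_3\big)C_F^2+\big(\tfrac{17}{6}+\tfrac{22\pi^2}{9}-12\zeta_3\big)C_FC_A-\big(\tfrac13+\tfrac{4\pi^2}{9}\big)C_Fn_f,\nonumber\\
B_g'&=\big(\tfrac{32}{3}+12\zeta_3\big)C_A^2-\tfrac83C_An_f-2C_Fn_f .\nonumber
\end{align}
The coupling runs as $\dd a/\dd\ln\mu^2=-\beta_0a^2-\beta_1a^3-\dots$, with $\beta_0=\frac{11}{3}C_A-\frac23n_f$ and $\beta_1=\frac{34}{3}C_A^2-\frac{10}{3}C_An_f-2C_Fn_f$. At $\mu=Q_j$ the jet functions equal $1+a(Q_j)d_j+\dots$, where
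\begin{equation}
d_q=\big(7-\tfrac{2\pi^2}{3}\big)C_F,\qquad d_g=\big(\tfrac{67}{9}-\tfrac{2\pi^2}{3}\big)C_A-\tfrac{10}{9}n_f .
\end{equation}

In units of $M^2$ the Born invariants are $s=1$, $t=-e^{-y-\ell}$ and $u=-e^{y-\ell}$. Colour conservation gives
\begin{equation}
-\sum_{i<k}\T_i\cdot\T_k\ln\frac{-s_{ik}-i0}{M^2}=y(\T_t^2-\T_u^2)-\ell\,\T_s^2+i\pi\big[\T_s^2-\tfrac12(\Cin+\Cout)\big].
\end{equation}
We now require the product of~\eqref{eq:fact} with $\tilde f_1\tilde f_2$ to be independent of $\mu$. With $L_s=\ln(M/\mu)-L$, the sum of the equations~\eqref{eq:rge} yields
\begin{equation}
\frac{\dd\Sf}{\dd\ln\mu}=-2C_-(\gamma L_s+\gamma_s)\,\Sf-\gamma\,(\Kk^\dagger\Sf+\Sf\Kk),\qquad\Kk=\G+i\pi\Pp,
\label{eq:softrge}
\end{equation}
where $\Pp=\T_s^2$, $\Q=\T_t^2-\T_u^2$ and
\begin{equation}
\G=y\,\Q-\ell\,\Pp-(C_1-C_2)\lambda+g,\qquad g=C_3g_3+C_4g_4 .
\label{eq:G}
\end{equation}
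The matrix part of $\Kk$ is the familiar $2\to2$ soft anomalous dimension~\cite{KOS2,DM}. The coefficient $C_-$ vanishes in all channels other than $q\bar q\leftrightarrow gg$.

\subsection{One-loop soft function}

In $d=4-2\epsilon$ dimensions the virtual term is scaleless. A real gluon is emitted with weight $g_s^2\W/k_T^2$, where
\begin{equation}
\W(\eta,\phi)=-2\sum_{i<k}\T_i\cdot\T_k\,\frac{k_T^2\;n_i\cdot n_k}{(n_i\cdot k)(n_k\cdot k)} .
\end{equation}
We first use $\omega=\omega_0$ in all directions, and then correct for the two cones.

For the first step, define $\rho_{ik}=2(v\cdot n_i)(v\cdot n_k)/(n_i\cdot n_k)$. With $h=v\cdot n_3=v\cdot n_4=\cosh y\cosh\lambda$,
\begin{equation}
\rho_{12}=1,\qquad\rho_{34}=\cosh^2\lambda,\qquad\rho_{13,14}=2h\,e^{\lambda\pm y},\qquad\rho_{23,24}=2h\,e^{-\lambda\mp y}.
\label{eq:rho}
\end{equation}
In the rest frame of a dipole, the vector $b=2Nv/M$ has $b^+b^-=4N^2\rho_{ik}/M^2$ and $b_T^2/(b^+b^-)=z_{ik}\equiv1-(1-\kappa^2)/\rho_{ik}$. The rapidity integral gives $2K_0(k_T\sqrt{b^+b^-})$. The azimuthal average gives $\sum_m(b_Tk_T/2)^{2m}/[m!\,(1-\epsilon)_m]$. Integrating over $k_T$ term by term, each dipole contributes (compare~\cite{LMP})
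\begin{equation}
-4a\,\T_i\cdot\T_k\,\frac{e^{\epsilon\gamma_E}\Gamma(1-\epsilon)}{\epsilon^2}\Big(\frac{N^2\mu^2\rho_{ik}}{M^2}\Big)^{\epsilon}{}_2F_1(-\epsilon,-\epsilon;1-\epsilon;z_{ik}).
\end{equation}
Its finite part is
\begin{equation}
-a\,\T_i\cdot\T_k\big[2(\ln\rho_{ik}-2L_s)^2+2\zeta_2+4\,{\rm Li}_2(z_{ik})\big].
\label{eq:glob}
\end{equation}

For the second step, let $r$ be the distance from the axis of jet $j$ in the $(\eta,\phi)$ plane. After the $k_T$ integration, the correction from cone $j$ is
\begin{equation}
\frac a\pi\,\frac{\sqrt\pi\,e^{\epsilon\gamma_E}\Gamma(-2\epsilon)}{\Gamma(\frac12-\epsilon)}\Big(\frac{2N\mu}{M}\Big)^{2\epsilon}\int_{r<R}\dd\eta\,\dd\phi\,|\sin\phi|^{-2\epsilon}\,\W\,\big(\omega_j^{2\epsilon}-\omega_0^{2\epsilon}\big).
\label{eq:cone}
\end{equation}
As $r\to0$ one has $\W\to4C_j/r^2$, $\omega_j\to\nu_jr^2/2$, $\omega_0\to h$ and $|\sin\phi|\to r|\sin\chi|$, with $\chi$ the polar angle around the axis. We subtract this limiting integrand and add it back, in the manner of~\cite{Ellis}. Using $\int_0^{2\pi}\dd\chi\,|\sin\chi|^{-2\epsilon}=2\sqrt\pi\,\Gamma(\frac12-\epsilon)/\Gamma(1-\epsilon)$, it integrates to
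\begin{equation}
-\frac{2aC_j}{\epsilon^2}\,\frac{e^{\epsilon\gamma_E}\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)}\Big[\Big(\frac{N\mu\nu_jR}{M}\Big)^{2\epsilon}+\Big(\frac{2N\mu h}{MR}\Big)^{2\epsilon}\Big],
\end{equation}
whose finite part is
\begin{equation}
-aC_j\Big[4\big(\ln(\nu_jR)-L_s\big)^2+4\big(\ln(2h/R)-L_s\big)^2+6\zeta_2\Big].
\label{eq:conefin}
\end{equation}
The subtracted remainder of~\eqref{eq:cone} tends to $a\mathbf{D}_j$ as $\epsilon\to0$, with
\begin{equation}
\mathbf{D}_j=\frac1\pi\int_{r<R}\dd\eta\,\dd\phi\Big[\W\ln\frac{\omega_0}{\omega_j}-\frac{4C_j}{r^2}\ln\frac{2h}{\nu_jr^2}\Big].
\end{equation}
The integrand is $\mathcal O(r^{-1}\ln r)$, so this integral converges absolutely. The leading term is odd under $\chi\to\chi+\pi$, and therefore $\mathbf D_j=\mathcal O(R^2\ln R)$.

The term linear in $L_s$ provides a check of the factorization. From~\eqref{eq:rho} and colour conservation,
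\begin{equation}
\sum_{i<k}\T_i\cdot\T_k\ln\rho_{ik}=y\Q-\ell\Pp-(C_1-C_2)\lambda-\Cout\ln\cosh\lambda .
\end{equation}
Adding the contribution $\sum_jC_j\ln(2h\nu_j)$ from~\eqref{eq:conefin}, in which $R$ has cancelled, gives exactly $\G$. The renormalized soft function is thus
\begin{equation}
\Sf=1+a\big[4C_-L_s^2+8\G L_s+\mathbf s\big]+\mathcal O(a^2),
\end{equation}
in agreement with~\eqref{eq:softrge}. Its constant term, exact in $R$ and $N_c$, is
\begin{align}
\mathbf s={}&-\sum_{i<k}\T_i\cdot\T_k\big[2\ln^2\rho_{ik}+4\,{\rm Li}_2(z_{ik})\big]+\zeta_2(\Cin-5\Cout)\nonumber\\
&+\sum_{j=3,4}\Big\{\mathbf D_j-4C_j\big[\ln^2(\nu_jR)+\ln^2(2h/R)\big]\Big\}.
\label{eq:s}
\end{align}

\subsection{Results}

We evolve $\Sf$ from $\mu_s=Me^{-L}$, and $\tilde\jmath_j$ from $Q_j$, to $\mu=M$. In the following integrals the anomalous dimensions are evaluated at $\mu^2=M^2e^{-l}$. Define
\begin{equation}
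\Phi(x)=\int_0^x\dd l\,(x-l)\,\gamma,\qquad\tau=\frac12\int_0^{2L}\dd l\,\gamma .
\end{equation}
The solution of~\eqref{eq:rge} and~\eqref{eq:softrge} is
\begin{align}
\frac{\tilde\C}{\sigma_0}={}&\Omega\,\exp\Big[\frac{C_-}{2}\Phi(2L)-C_-\int_0^{2L}\dd l\,\gamma_s\Big]\nonumber\\
&\times\prod_{j=3,4}\big[1+a(Q_j)d_j\big]\exp\Big[C_j\Phi(L+g_j)-\int_0^{L+g_j}\dd l\,\gamma_j^J\Big],\label{eq:master}\\
\Omega={}&\frac{\langle\M|e^{-\tau\Kk^\dagger}\,[1+a(\mu_s)\,\mathbf s]\,e^{-\tau\Kk}|\M\rangle}{\langle\M_0|\M_0\rangle}.\nonumber
\end{align}
With three-loop running of the coupling and the one-loop amplitude, this is the full-colour NNLL cross section including all one-loop constants. Its all-order inversion needs the usual prescription for the Landau pole, whereas its expansion in $a$ does not.

To expand $\Omega$, let $\langle\mathbf O\rangle=\langle\M_0|\mathbf O|\M_0\rangle/\langle\M_0|\M_0\rangle$ and $\mathcal L\mathbf O=-\{\G,\mathbf O\}+i\pi[\Pp,\mathbf O]$. Then $e^{-\tau\Kk^\dagger}\mathbf Oe^{-\tau\Kk}=e^{\tau\mathcal L}\mathbf O$, and
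\begin{gather}
\mathcal L\mathbf 1=-2\G,\qquad\mathcal L^2\mathbf 1=4\G^2-2i\pi[\Pp,\G],\nonumber\\
\mathcal L^3\mathbf 1=-8\G^3+6i\pi[\Pp,\G^2]+2\pi^2[\Pp,[\Pp,\G]] .
\end{gather}
For each helicity configuration, the four-parton tree amplitude is a real colour vector times an overall phase. The commutator of two real symmetric operators therefore has zero Born expectation value. For $\Omega_0=\langle e^{\tau\mathcal L}\mathbf 1\rangle$ it follows that
\begin{equation}
\ln\Omega_0=-2k_1\tau+2k_2\tau^2+\tfrac13(\pi^2k_\pi-4k_3)\,\tau^3+\mathcal O(\tau^4),
\label{eq:Om0}
\end{equation}
where
\begin{equation}
k_1=\langle\G\rangle,\qquad k_{2,3}=\langle(\G-k_1)^{2,3}\rangle,\qquad k_\pi=y\,\langle[\Pp,[\Pp,\Q]]\rangle .
\end{equation}

The one-loop terms add $a\sum_nh_n\tau^n+a(\mu_s)\sum_ns_n\tau^n$ to $\ln\Omega$, with
\begin{equation}
\sum_nh_n\tau^n=\frac{2\,{\rm Re}\,\langle\M_0|(e^{\tau\mathcal L}\mathbf 1)|\M_1\rangle}{\Omega_0\,\langle\M_0|\M_0\rangle},\qquad
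\sum_ns_n\tau^n=\frac{\langle e^{\tau\mathcal L}\mathbf s\rangle}{\Omega_0}.
\end{equation}
In particular, $h_0$ is the finite virtual correction, $s_0=\langle\mathbf s\rangle$, and
\begin{equation}
h_1=-\frac{4\,{\rm Re}\,\langle\M_0|(\G-k_1)|\M_1\rangle}{\langle\M_0|\M_0\rangle},\qquad s_1=-\langle\{\G-k_1,\mathbf s\}\rangle .
\end{equation}

Inserting $a(\mu)=a+\beta_0l\,a^2+(\beta_0^2l^2+\beta_1l)\,a^3$ and writing $\bar\beta=2\beta_1+\beta_0\gamma_1$, we find through $a^3$
\begin{align}
\Phi(x)&=2ax^2+a^2\big(\tfrac23\beta_0x^3+\tfrac12\gamma_1x^2\big)+a^3\big(\tfrac13\beta_0^2x^4+\tfrac13\bar\beta x^3+\tfrac12\gamma_2x^2\big),\nonumber\\
\tau&=4aL+a^2\big(4\beta_0L^2+\gamma_1L\big)+a^3\big(\tfrac{16}{3}\beta_0^2L^3+2\bar\beta L^2+\gamma_2L\big).
\end{align}
The jet functions enter through the combinations
\begin{equation}
B=B_3+B_4,\qquad\hat B=\sum_j(B_j'-2C_j\gamma_{s1}),\qquad J=\sum_j(2C_jg_j^2+B_jg_j+d_j).
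\end{equation}
Collecting powers in $\ln(\tilde\C/\sigma_0)=\sum e_{nm}a^nL^m$ gives
\begin{align}
e_{12}&=4\Cin-2\Cout,\qquad e_{11}=4g+B-8k_1,\qquad e_{10}=J+h_0+s_0,\nonumber\\
e_{23}&=\tfrac23\beta_0(4\Cin-3\Cout),\nonumber\\
e_{22}&=\tfrac14\gamma_1e_{12}+\tfrac12\beta_0(4g+B)-8\beta_0k_1+32k_2,\nonumber\\
e_{21}&=\beta_0(J+2s_0)+\gamma_1(g-2k_1)+\hat B-2C_-\gamma_{s1}+4(h_1+s_1),\nonumber\\
e_{34}&=\tfrac13\beta_0^2(8\Cin-7\Cout),\label{eq:e}\\
e_{33}&=\tfrac13\bar\beta(4\Cin-3\Cout)+\tfrac13\beta_0^2(4g+B-32k_1)+64\beta_0k_2-\tfrac{256}{3}k_3+\tfrac{64}{3}\pi^2k_\pi,\nonumber\\
e_{32}&=\tfrac14\gamma_2e_{12}+\beta_0^2(J+4s_0)+\bar\beta(g-4k_1)+\tfrac12\beta_1B+\beta_0(\hat B-4C_-\gamma_{s1})\nonumber\\
&\quad+16\gamma_1k_2+4\beta_0(h_1+3s_1)+16(h_2+s_2).\nonumber
\end{align}
As a check, removing the jets and setting $\Cin=2C_F$, $\G=0$ and $\mathbf s=2\zeta_2C_F$ returns the Drell--Yan logarithms. For instance, $e_{21}=C_FC_A(\frac{1616}{27}-56\zeta_3)-\frac{224}{27}C_Fn_f$ in that case.

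The fixed-order coefficients in $\tilde\C/\sigma_0=\sum c_{nm}a^nL^m$ follow by exponentiation. At NLO $c_{1m}=e_{1m}$, and at NNLO
\begin{gather}
c_{24}=\tfrac12e_{12}^2,\qquad c_{23}=e_{23}+e_{12}e_{11},\nonumber\\
c_{22}=e_{22}+\tfrac12e_{11}^2+e_{12}e_{10},\qquad c_{21}=e_{21}+e_{11}e_{10}.
\end{gather}
At N$^3$LO we obtain
\begin{align}
c_{36}&=\tfrac16e_{12}^3,\nonumber\\
c_{35}&=e_{12}e_{23}+\tfrac12e_{12}^2e_{11},\nonumber\\
c_{34}&=e_{34}+e_{12}e_{22}+e_{11}e_{23}+\tfrac12e_{12}e_{11}^2+\tfrac12e_{12}^2e_{10},\label{eq:n3lo}\\
c_{33}&=e_{33}+e_{12}e_{21}+e_{11}e_{22}+e_{10}e_{23}+\tfrac16e_{11}^3+e_{12}e_{11}e_{10},\nonumber\\
c_{32}&=e_{32}+e_{11}e_{21}+e_{10}e_{22}+\tfrac12e_{11}^2e_{10}+e_{12}\,c_{20}.\nonumber
\end{align}
All of these are fully determined except $c_{32}$. It contains the NNLO constant $c_{20}=e_{20}+\frac12e_{10}^2$ of the channel, which we have not computed. The coefficient $c_{31}$ requires the two-loop constant of $\Sf$ as a colour matrix. The cone size enters only through $\mathbf s$, and therefore first affects the third-highest logarithm at each order.

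\subsection{The region beyond the Born-level boundary}

If $\mathbf s$ is dropped, each order of~\eqref{eq:master} is a polynomial in $\ln N_1$, $\ln N_2$ and $\ln(N_1e^{\pm y}+N_2e^{\mp y})$. These are transforms of distributions supported in $\Delta_1,\Delta_2\geq0$. An NLL calculation thus predicts no cross section for $\xi_1>1$.

This region is generated by $\mathbf s$, whose dilogarithms have a branch point at $|\kappa|=1$. Let $\omega_\pm=e^{\pm\eta}\mp\sinh y\cos\phi$, so that a soft gluon outside the cones gives $\Delta_{1,2}=k_T\omega_\pm/M$. Integrating over $k_T$, the first term for $\Delta_1<0$ is
\begin{equation}
\C=\frac{a\,\sigma_0}{\pi\Delta_2}\int_{\rm outside}\dd\eta\,\dd\phi\;\langle\W\rangle\;\delta\Big(\Delta_1-\Delta_2\frac{\omega_+}{\omega_-}\Big).
\end{equation}
Equations~\eqref{eq:inv} and~\eqref{eq:master} dress this term with its Sudakov logarithms to all orders, and describe both sides of $\xi_1=1$ by a single expression. Further logarithms of the Sudakov shoulder type~\cite{CW} can arise on the edges of the wedge~\eqref{eq:wedge}. They lie outside the limit considered here.

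\section{Subleading colour contributions}
\label{sec:slc}

\subsection{Leading logarithms}

The highest logarithm at relative order $a^k$ is $(e_{12}L^2)^k/k!$. The coefficient $e_{12}$ coincides with the one found in~\cite{KOS1} for the distribution in $2p_3\cdot p_4$, which also restricts the jet masses. Its colour decomposition is given in Table~\ref{tab:LL}.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
channel & $e_{12}$ & FC/LC at order $a^k$, $L\to\infty$\\
\midrule
$gg\to gg$ & $4N_c$ & $1$\\
$qg\to qg$ & $3N_c-1/N_c$ & $[1-1/(3N_c^2)]^k$\\
four quarks & $2N_c-2/N_c$ & $[1-1/N_c^2]^k$\\
$gg\to q\bar q$ & $6N_c+2/N_c$ & $[1+1/(3N_c^2)]^k$\\
$q\bar q\to gg$ & $-4/N_c$ & no LC term\\
\bottomrule
\end{tabular}
\caption{Leading threshold logarithms. The last column is to be multiplied by the FC/LC ratio of the Born cross sections.}
\label{tab:LL}
\end{table}

As a possible explanation of the numerical results, it was suggested in~\cite{Chen} that leading logarithms enhance only the LC terms. This does not hold for threshold logarithms. In every channel with quarks the SLC terms carry the highest power of $L$, and in $q\bar q\to gg$ this power has no LC part at all.

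In the four-quark channels, leaving aside the Born-level interference of identical quarks, the ratio SLC/FC of the perturbative coefficients tends to $1-(9/8)^k$ for $N_c=3$. This equals $-12.5\%$ at NLO, $-26.6\%$ at NNLO and $-42.4\%$ at N$^3$LO. The NNLO value is close to the $-30\%$ reported in~\cite{Chen} for quark-quark scattering at large $p_{T,\rm avg}$. The N$^3$LO value shows that the LC approximation to the coefficients becomes worse with increasing order.

\subsection{Decomposition into partonic channels}

Below the highest logarithm, the colour correlations enter through the $k_n$ and $k_\pi$. We evaluate them for the three dominant channels. The others follow from the same definitions, with the colour matrices of~\cite{KOS2,hard}. Interchanging the two outgoing partons in the colour operators amounts to $y\to-y$.

Up to a multiple of the identity, $\G=\sum_x\alpha_x\T_x^2$, where $x$ runs over $s,t,u$ and
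\begin{equation}
(\alpha_s,\alpha_t,\alpha_u)=\big(-\tfrac23\ell,\;\tfrac13\ell+y,\;\tfrac13\ell-y\big),\qquad\textstyle\sum_x\alpha_x=0 .
\end{equation}
In this subsection $\alpha_s$ denotes this coefficient and not the coupling. We define $m_n=\sum_xx\,\alpha_x^n$, so that $m_0=0$ and $m_1=y\tanh y-\ell$. Generators are normalized to ${\rm tr}(T^aT^b)=\delta^{ab}$.

\paragraph{Gluon-gluon scattering.}
Let $E_s$, $E_t$, $E_u$ be the traces ${\rm tr}(1324)$, ${\rm tr}(1234)$, ${\rm tr}(1243)$, each added to its reverse. Let $D_s={\rm tr}(12){\rm tr}(34)$, and similarly $D_t$ and $D_u$. For all non-vanishing helicity amplitudes the Born colour vector is proportional to $\psi=\sum_xx\,E_x$.

The operator $2\T_i\cdot\T_k$ replaces $T^{a_i}\otimes T^{a_k}$ by $\sum_c[T^c,T^{a_i}]\otimes[T^c,T^{a_k}]$. For $\{x,z,w\}=\{s,t,u\}$, the Fierz identity gives
\begin{align}
\T_x^2E_x&=2N_cE_x+2(D_z+D_w),&\T_x^2E_z&=N_cE_z-2D_x,\nonumber\\
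\T_x^2D_x&=0,&\T_x^2D_z&=2N_cD_z+E_x-E_w .
\label{eq:fierz}
\end{align}
Since $U(1)$ gluons decouple from $\psi$, its overlaps can be computed with $U(N_c)$ contractions:
\begin{equation}
\langle E_x|E_x\rangle=2N_c^4+2N_c^2,\quad\langle E_x|E_z\rangle=4N_c^2,\quad\langle E_x|D_x\rangle=2N_c,\quad\langle E_z|D_x\rangle=2N_c^3 .
\end{equation}
Denoting by $\varphi$ the overlap with $\psi$ divided by $2N_c^2(N_c^2-1)$, we have
\begin{equation}
\varphi(E_x)=x,\qquad\varphi(D_x)=-x/N_c,\qquad\varphi(\psi)=Z\equiv\textstyle\sum_xx^2=\frac12(3+\tanh^2y).
\label{eq:phi}
\end{equation}
It follows that $\langle\T_x^2\rangle=N_c(1+x^2/Z)$ exactly, which fixes $k_1$ and $s_0$.

For the higher moments, let $\G'=\sum_x\alpha_x\T_x^2$ and
\begin{equation}
\mathsf V_n=\sum_x\alpha_x^nxE_x,\quad\mathsf E_n=\sum_x\alpha_x^nE_x,\quad\mathsf D_n=\sum_x\alpha_x^nD_x,\quad A_n=\sum_x\alpha_x^nx^2/Z .
\end{equation}
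Equation~\eqref{eq:fierz} implies $\G'\mathsf V_n=N_c\mathsf V_{n+1}+2m_{n+1}\mathsf D_0-2m_n\mathsf D_1$ and $\G'\mathsf D_0=3\mathsf E_1-2N_c\mathsf D_1$. Starting from $\psi=\mathsf V_0$,
\begin{equation}
\G'^2\psi=N_c^2\mathsf V_2+2N_cm_2\mathsf D_0-6N_cm_1\mathsf D_1+6m_1\mathsf E_1 .
\end{equation}
One more step uses $\varphi(\G'\mathsf D_0)=5m_1$, $\varphi(\G'\mathsf D_1)=-m_2$ and $\varphi(\G'\mathsf E_1)=N_cm_2$. We find $\langle\G'\rangle=N_cA_1$, $\langle\G'^2\rangle=N_c^2A_2+12m_1^2/Z$ and $\langle\G'^3\rangle=N_c^3A_3+24N_cm_1m_2/Z$, so that
\begin{align}
k_2&=N_c^2(A_2-A_1^2)+12\,m_1^2/Z,\nonumber\\
k_3&=N_c^3(A_3-3A_1A_2+2A_1^3)+12N_c\,m_1(2m_2-3A_1m_1)/Z .
\label{eq:kgg}
\end{align}

For the Coulomb term, split $\psi=s\,\psi_++\frac12(t-u)E_-$, with $\psi_+=E_s-\frac12(E_t+E_u)$ and $E_-=E_t-E_u$. The operator $\Q$ is odd under $t\leftrightarrow u$, while $\Pp E_-=N_cE_-$. In the normalization of $\varphi$, this gives $Zk_\pi=y\,s(t-u)\langle E_-|\Q(\Pp-N_c)^2|\psi_+\rangle$. From~\eqref{eq:fierz},
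\begin{equation}
(\Pp-N_c)^2\psi_+=(N_c^2+4)E_s-2(E_t+E_u)+4N_c(D_t+D_u)-2N_cD_s .
\end{equation}
On $E_s$, $E_t+E_u$, $D_t+D_u$ and $D_s$, the functional $\langle E_-|\Q$ takes the values $4/N_c$, $2N_c+8/N_c$, $6$ and $4$. The matrix element is therefore $16N_c$, and
\begin{equation}
k_\pi=\frac{32N_c\,y\tanh y}{3+\tanh^2y}.
\label{eq:kpigg}
\end{equation}

\paragraph{Quark-gluon scattering.}
Let partons 1 and 3 be the quarks, and use the basis $e_s=T^{a_4}T^{a_2}$, $e_u=T^{a_2}T^{a_4}$, $e_0=\delta^{a_2a_4}\mathbf 1$. The Born vector is $\psi=u\,e_s+s\,e_u$. Its overlaps with the basis vectors are proportional to $N_c^2u+t$, $N_c^2s+t$ and $-N_ct$, and its norm to $Z_q=N_c^2(s^2+u^2)-t^2$.

The operator $\Pp'=\T_s^2-C_F$ acts as
\begin{equation}
\Pp'e_s=0,\qquad\Pp'e_u=N_ce_u+e_0,\qquad\Pp'e_0=N_ce_0+e_u-e_s,
\end{equation}
and $\mathbf U=\T_u^2-C_F$ acts in the same way with $s\leftrightarrow u$. Up to a constant, $\G$ equals $\G''=\alpha\Pp'+\beta\mathbf U$, with $\alpha=-\ell-y$ and $\beta=-2y$. Noting that $s\alpha+u\beta=m_1$, repeated application gives
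\begin{align}
Z_q\langle\G''\rangle&=N_c^3(s^2\alpha+u^2\beta),\nonumber\\
Z_q\langle\G''^2\rangle&=N_c^4(s^2\alpha^2+u^2\beta^2)+2N_c^2m_1^2,\\
Z_q\langle\G''^3\rangle&=N_c^5(s^2\alpha^3+u^2\beta^3)+N_c^3m_1\big[5(s\alpha^2+u\beta^2)-t\alpha\beta\big].\nonumber
\end{align}
Similarly $Z_q\langle\mathbf U\Pp'^2\rangle=3N_c^3su$ and $Z_q\langle\Pp'\mathbf U\Pp'\rangle=N_c^3s^2$, so that
\begin{equation}
k_\pi=4N_c^3\,y\,s(s-3u)/Z_q .
\label{eq:kpiqg}
\end{equation}

\paragraph{Quark-quark scattering.}
Here $\T_s^2=2C_F-1/N_c+\bm\sigma$, where $\bm\sigma$ exchanges the two incoming colours and $\bm\sigma^2=1$. Hence $\T_{t,u}^2=\frac12(N_c-\bm\sigma\pm\Q)$. Both operators have eigenvalues $0$ and $N_c$, which implies $\{\Q,\bm\sigma\}=0$ and $\Q^2=N_c^2-1$. With $\bar k=y\langle\Q\rangle-\ell\langle\bm\sigma\rangle$, we obtain
\begin{equation}
k_2=(N_c^2-1)y^2+\ell^2-\bar k^2,\qquad k_3=-2\bar k\,k_2,\qquad k_\pi=4y\langle\Q\rangle .
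\label{eq:kqq}
\end{equation}
These formulae hold also for identical flavours. For distinct flavours the Born state is a $t$-channel octet, with $\langle\bm\sigma\rangle=-1/N_c$ and $\langle\Q\rangle=N_c-1/N_c$. In that case $k_2=(1-1/N_c^2)(\ell-y)^2$, which is entirely of subleading colour.

\subsection{Quantification of the subleading colour terms}

In $gg\to gg$, the coefficients $e_{12}$, $e_{11}$, $e_{10}$, $e_{23}$ and $e_{34}$ have no SLC part. For $k_1$ and $s_0$ this follows from $\langle\T_x^2\rangle=N_c(1+x^2/Z)$. For $h_0$ it follows from~\eqref{eq:phi}: the double-trace part of the one-loop amplitude is a multiple of $D_s+D_t+D_u$~\cite{BK}, and $\varphi$ vanishes on this sum.

The three highest logarithms at any order involve only these five coefficients and $e_{22}$. Their only SLC contribution thus comes from the second term of $k_2$ in~\eqref{eq:kgg}. For every $k\geq2$,
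\begin{gather}
\frac{\tilde\C^{\rm SLC}}{\sigma_0}\bigg|_{a^k}=F(y^*)\,\frac{(4N_c)^{k-2}}{(k-2)!}\,L^{2k-2}+\mathcal O(L^{2k-3}),\nonumber\\
F(y)=\frac{768\,\big[\ln(2\cosh y)-y\tanh y\big]^2}{3+\tanh^2y}.
\label{eq:F}
\end{gather}
This term is positive, and it is independent of $R$ and $\lambda$. It decreases monotonically with $y^*$, because the square bracket is positive and has derivative $-y/\cosh^2y$. Its values are $F(0)=256\ln^22\simeq123$, $F(1)\simeq29$ and $F(2)\simeq1.6$.

The effect has a simple origin. The quantity $k_2$ is the variance of the soft anomalous dimension in the Born colour state, and the LC approximation underestimates it. At $y^*=0$ one has $k_2=(\frac29N_c^2+8)\ln^22$, so that for $N_c=3$ the SLC part is four times the LC part. The term~\eqref{eq:F} is absent at NLO, positive at NNLO and largest at small $y^*$. These features agree qualitatively with the excess found in~\cite{Chen} at low $p_{T,\rm avg}$, where gluons are important. That region is far from threshold, however, and we do not claim to account for the size of the excess.

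At $y^*=0$ the colour factor can be summed in closed form, since $\G=-\ln2\,\Pp+{\rm const}$ commutes with $\Pp$. For $N_c=3$ the Born state is a combination of the symmetric representations $\mathbf 1$, $\mathbf 8_S$ and $\mathbf{27}$, with Casimirs $0$, $3$ and $8$. The moments $\langle\Pp\rangle=5$ and $\langle\Pp^2\rangle=35$ fix their weights to be $\frac16$, $\frac13$ and $\frac12$. These weights reproduce $k_3=10\ln^32$ from~\eqref{eq:kgg}. At LC the Casimirs are $3$ and $6$, with weights $\frac13$ and $\frac23$. With $X=4^\tau$,
\begin{equation}
\frac{\Omega_0^{\rm FC}}{\Omega_0^{\rm LC}}=\frac{1+2X^3+3X^8}{2X^3+4X^6}=1+\frac{(X^2-1)^2(3X^4+2X^2+1)}{2X^3+4X^6}.
\end{equation}
The full-colour factor exceeds the LC one for all $\tau>0$, and their ratio grows like $\frac34\,16^\tau$.

At N$^3$LO a further mechanism appears. The Coulomb phase contributes
\begin{equation}
\tfrac{64}{3}\pi^2\,k_\pi\,a^3L^3
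\end{equation}
to $\tilde\C/\sigma_0$, through a double commutator of the kind known from rapidity gap cross sections~\cite{gaps}. By~\eqref{eq:kpigg}, \eqref{eq:kpiqg} and~\eqref{eq:kqq}, $k_\pi$ is of order $N_c$ rather than $N_c^3$, so that the term is absent at LC. In contrast to~\eqref{eq:F}, it vanishes at $y^*=0$ and grows with the rapidity separation. For forward scattering, $k_\pi$ approaches $8N_cy^*$ in the $gg$ and $qg$ channels and equals $8C_Fy^*$ for $qq'\to qq'$. No term of this type occurs among the NNLO logarithms, so its size cannot be inferred from a comparison of FC and LC at NNLO.

\section{Conclusions}
\label{sec:conc}

We have extended the full-colour description of the triple differential dijet cross section beyond NNLO in the threshold limit. To all orders, the cross section is confined to the wedge~\eqref{eq:wedge}, which reaches past the Born-level boundary. At the tip of this wedge it factorizes in two Laplace variables. We computed the required one-loop soft function with its exact dependence on the cone size and checked it against renormalization group invariance. The resulting NNLL formula~\eqref{eq:master} gives all NNLO logarithms and the N$^3$LO terms~\eqref{eq:n3lo}.

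Three sources of subleading colour effects were identified. The quark Casimir modifies the leading logarithms, by an amount that grows with the perturbative order. The variance of the soft anomalous dimension gives a positive contribution, which in gluon scattering starts at NNLO and peaks at small $y^*$. Coulomb phases enter at N$^3$LO and grow with $y^*$. The first two agree in sign with the pattern observed numerically in~\cite{Chen}, while the third is a prediction for the next order.

An application to LHC data will require matching to the NNLO result and an assessment of the power corrections in $1/(NR^2)$, which can be significant for small cone sizes. The two lowest N$^3$LO logarithms would be completed by the two-loop soft function for the weights~\eqref{eq:omega}. Distributions in $m_{jj}$ leave the radiation inside the jets unconstrained, and call for a separate treatment that includes non-global logarithms.

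\end{document}
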